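\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\di}{\mathrm{d}}
\newcommand{\Gs}{\Gamma_\sigma}
\newcommand{\Gsh}{\Gamma_{\rm sh}}
\newcommand{\Hp}{{\cal H}_\pi}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fm}{\mathfrak{m}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newenvironment{proof}{\noindent{\it Proof.}\ }{\hfill$\square$\par\medskip}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\LARGE\bf Localizability and Classification of\\[2mm]
Quantum Mechanics on Manifolds}
\\[10mm]
{\bf Abstract}
\\[4mm]
\begin{minipage}{130mm}
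Tanimura defined quantum mechanics on a homogeneous space $M=G/H$,
realized the definition by induced representations,
and asked whether there are other realizations.
His definition requires a localized state in each set of positive measure,
but no projection-valued measure, so Mackey's theorem does not answer the question.
We answer it for irreducible realizations with finitely many components.
On the product of a Euclidean space and a symmetric space of noncompact type,
all of them are induced;
one state localized in one suitable Cantor set replaces the hypothesis of Mackey's theorem.
On every non-contractible Riemannian homogeneous space, uncountably many are not induced.
Hence, for the connected groups of Tanimura's construction
and for all Riemannian symmetric spaces,
the construction is complete if and only if $M$ is contractible.
\end{minipage}
\end{center}

\section{Introduction}

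A quantum theory of a particle on a manifold has to tell us two things about a state:
how the symmetry group moves it, and where the particle is likely to be found.
Position is usually described by projection operators, one for each region.
This is a strong assumption.
It says that every state can be cut into a part inside the region and a part outside.
A more modest assumption is that each region contains at least one state.
Whether the two assumptions lead to the same physics
turns out to depend on the shape of the manifold.

Under the strong assumption the theory is settled.
Mackey~\cite{Mackey} proved that every covariant projection-valued measure on $G/H$
comes from a representation induced from $H$.
Wightman~\cite{Wightman} applied this theorem to elementary particles
and found that it excludes the photon.
Landsman and Linden~\cite{LL} and Ohnuki and Kitakado~\cite{OK}
found the gauge fields carried by the inequivalent representations.

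If the projections are simply given up,
every invariant subspace of an induced representation becomes admissible.
This is the theorem of Neumann, Scutaru, Cattaneo, and Castrigiano and Henrichs
\cite{Neumann,Scutaru,Cattaneo,CH}.
Several conditions between the two extremes have been studied.
Jauch and Piron~\cite{JP} and Amrein~\cite{Amrein} kept the strictly localized states,
and showed that the photon has such states.
Castrigiano~\cite{Castrigiano} studied massless particles of definite helicity,
which can be localized only approximately.
Approximate localization was studied in general by Heinonen et al.~\cite{Heinonen},
and recently on space-time by Fewster and Loveridge~\cite{FL}.
It forces projections if the measure is assumed
to be a smeared projection-valued one (see e.g.~\cite{Gao}),
but not in general~\cite{Heinonen}.

Tanimura~\cite{Tanimura} took the modest assumption as an axiom
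of quantum mechanics on a homogeneous space.
He realized his axioms on the sections of homogeneous vector bundles,
and in his section~2.7 he left open whether all realizations arise in this way.
As far as we know, the works above do not decide this.
Mackey's theorem assumes more than the axioms give,
and its generalization makes no use of the localized states.

Our aim is to answer this question.
In section~2 we prove two theorems of opposite character.
The first derives the conclusion of Mackey's theorem from localizability alone,
on Euclidean spaces, symmetric spaces of noncompact type and their products.
The second constructs new irreducible realizations
on every non-contractible Riemannian homogeneous space.
Together they give the classification in section~\ref{sect:class}.
Section~3 treats spheres, the photon, the line and the hyperbolic plane.
The last two show that the hypotheses of the first theorem cannot be dropped.
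In section~4 we interpret the results and state what remains open.

We use standard facts on Lie groups and their representations,
for which we refer to \cite{Helgason1,Helgason2,Wallach,Folland}.

\section{Definition and Classification}

\subsection{Definition}

Let a connected Lie group $G$ act transitively on a manifold $M=G/H$
of positive dimension, with an invariant measure $\mu$.
Equalities and supports of measurable functions are understood up to null sets.
Following \cite{Tanimura}, we call $(\Gamma,\nu,\rho)$ a {\it realization}
of quantum mechanics on $M$ if the following conditions hold.
\begin{enumerate}
\item[(i)] $\Gamma$ is a separable Hilbert space,
and $\rho$ is a strongly continuous unitary representation of $G$ on $\Gamma$.
\item[(ii)] $\nu:\Gamma\times\Gamma\to L^1(M)$ is sesquilinear, $\nu(\psi,\psi)\ge0$, and
$\langle\varphi,\psi\rangle=\int_M\nu(\varphi,\psi)\,\di\mu$.
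\item[(iii)] $\nu(\rho(g)\varphi,\rho(g)\psi)(gx)=\nu(\varphi,\psi)(x)$ for $g\in G$.
\item[(iv)] Localizability: for every Borel set $D$ with $\mu(D)>0$
there is a state $\psi\ne0$ such that $\nu(\psi,\psi)$ is supported in $D$.
\end{enumerate}
A triple satisfying (i)--(iii) is called a {\it covariant system}.
Tanimura's definition also includes a Hamiltonian.
Since it may be any self-adjoint operator, it does not restrict the triple,
and we leave it out.

A covariant system has a positive-operator-valued measure $E$, defined by
\begin{equation}
\langle\varphi,E(D)\psi\rangle=\int_D\nu(\varphi,\psi)\,\di\mu .
\end{equation}
An {\it equivalence} is a unitary map which preserves $\nu$ and intertwines $\rho$.
A system is {\it irreducible} if no closed subspace other than $0$ and $\Gamma$
is invariant under all $\rho(g)$ and $E(D)$.
Its {\it rank} is the supremum, over finite families of states,
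of the essential supremum of the rank of the matrix $(\nu(\psi_i,\psi_j)(x))$.
The rank is the number of components of the wave function.

\subsection{Preparation}\label{sect:prep}

Let $\sigma$ be a unitary representation of $H$ on a space $V$.
The {\it induced} realization $\Gs$ consists of the functions $\psi:G\to V$ such that
$\psi(uh)=\sigma(h)^{-1}\psi(u)$ and $\|\psi\|$ is square-integrable on $M$. Here
\begin{equation}
\rho(g)\psi(u)=\psi(g^{-1}u),\qquad
\nu(\varphi,\psi)(uH)=\langle\varphi(u),\psi(u)\rangle .
\end{equation}
Tanimura's realizations are the $\Gs$ with $\dim\sigma<\infty$.
We write $P(D)$ for multiplication by the indicator function $1_D$.
We need two known theorems.
\begin{enumerate}
\item[(A)] The bounded operators $\Gs\to\Gamma_{\sigma'}$ which intertwine $\rho$ and $P$
are exactly the pointwise actions of the intertwiners from $\sigma$ to $\sigma'$.
In particular, the closed subspaces of $\Gs$ invariant under $\rho$ and $P$
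are the $\Gamma_\tau$ with $\tau\subset\sigma$ \cite{Mackey,Folland}.
\item[(B)] Every covariant system is equivalent to a closed $\rho$-invariant subspace
$\Gamma$ of some $\Gs$, with the restricted $\nu$ and $\rho$.
The embedding can be chosen {\it minimal}, which means that
the vectors $P(D)\psi$, $\psi\in\Gamma$, span a dense subspace of $\Gs$ \cite{Cattaneo,CH}.
\end{enumerate}

In a minimal embedding, the values of a dense sequence of states
span the fiber almost everywhere. So the rank equals $\dim\sigma$.
Moreover,
$\langle P(D)\varphi,P(D')\psi\rangle=\int_{D\cap D'}\nu(\varphi,\psi)\,\di\mu$.
Hence an equivalence $U$ of minimally embedded systems extends,
by $P(D)\psi\mapsto P(D)U\psi$, to an equivalence of the induced realizations.
By (A) it is given by a unitary intertwiner from $\sigma$ to $\sigma'$.
This has two consequences for a minimally embedded $\Gamma\subset\Gs$.
First, $\Gamma$ is equivalent to an induced realization only if $\Gamma=\Gs$.
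Second, $\Gamma$ is irreducible if every unitary intertwiner of $\sigma$
preserving $\Gamma$ is a scalar,
because the reflection in a subspace invariant under $\rho$ and $E$ is an equivalence.

We define the {\it sharp part} of $\Gamma\subset\Gs$ by
\begin{equation}
\Gsh:=\{\psi\in\Gamma\mid P(D)\psi\in\Gamma\ \mbox{for all Borel sets }D\}.
\end{equation}
It is closed and invariant under $\rho$ and $P$.
By (A), $\Gsh=\Gamma_\tau$ for some $\tau\subset\sigma$, possibly zero.
In sections \ref{sect:euclid}--\ref{sect:product} we shall find sets so finely divided
that every state supported in them belongs to $\Gsh$.

\subsection{Euclidean space}\label{sect:euclid}

Let $B_\epsilon$ be the closed ball of radius $\epsilon$ about the origin of $\R^d$.

\begin{lemma}\label{lem:euclid}
Let $\dim V<\infty$, and let $\Theta\subset L^2(\R^d;V)$ be closed and translation invariant.
There is $\epsilon>0$ with the following property.
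If $\psi\in\Theta$ is supported in a totally disconnected compact set $C\subset B_\epsilon$,
then $\chi\psi\in\Theta$ for every bounded Borel function $\chi$.
\end{lemma}

\begin{proof}
The projection onto $\Theta$ is a Fourier multiplier.
So there are subspaces $V(p)\subset V$ such that
$\psi\in\Theta$ if and only if $\hat\psi(p)\in V(p)$ for almost every $p$.

Let $s(\epsilon)$ be the largest $s$ for which there are
$\psi_1,\dots,\psi_s\in\Theta$, supported in $B_\epsilon$, with
$\hat\psi_1\wedge\dots\wedge\hat\psi_s\not\equiv0$.
This is a nondecreasing integer-valued function bounded by $\dim V$.
We choose $\epsilon$ so that it has a constant value $s$ on $(0,\epsilon]$.
If $s=0$, then $\psi=0$, so we assume $s>0$.

Split $C$ into disjoint compact sets $C_1$ and $C_2$.
Choose $\delta\le\epsilon$ with $2s\delta<{\rm dist}(C_1,C_2)$,
and choose $\psi_1,\dots,\psi_s$ as above, supported in $B_\delta$.
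Define $\omega$ by $\hat\omega=\hat\psi_1\wedge\dots\wedge\hat\psi_s$.
Then $\omega$ is supported in $B_{s\delta}$,
and the entire function $\hat\omega$ is nonzero almost everywhere on $\R^d$.
By maximality of $s$, we have $\hat\psi\wedge\hat\omega=0$. Thus
\begin{equation}
(1_{C_1}\psi)*\omega+(1_{C_2}\psi)*\omega=0 ,
\end{equation}
where values are multiplied by the exterior product.
The two terms have disjoint supports, so each vanishes.
Therefore $\widehat{1_{C_1}\psi}(p)$ lies in the span of the $\hat\psi_i(p)$,
and hence in $V(p)$, for almost every $p$.
So $1_{C_1}\psi\in\Theta$.

Since $C$ is totally disconnected, the functions $1_{C_1}$ span
a uniformly dense subspace of the continuous functions on $C$.
Bounded almost everywhere convergence then gives all $\chi$.
\end{proof}

\subsection{Symmetric space of noncompact type}\label{sect:symm}

Here convolution is not commutative,
and an invariant subspace may contain discrete series representations.
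We therefore use another method, analytic continuation along unipotent subgroups.

Let $S$ be a connected semisimple Lie group with finite center and no compact factor.
Let $K$ be a maximal compact subgroup, $\theta$ the Cartan involution, and $X=S/K$.
We write the Iwasawa decomposition $S=NAK$ as $g=n(g)a(g)k(g)$.
The Lie algebras are $\fs,\fn,\fa,\fk$, and $\fm$ is the centralizer of $\fa$ in $\fk$.

Let $\alpha_i$ be the simple restricted roots.
Put $\beta_i=2\alpha_i$ if this is a root, and $\beta_i=\alpha_i$ otherwise.
Choose a root vector $Y_i^+$ for $\beta_i$, normalized so that
\begin{equation}
Y_i:=-\theta Y_i^+,\qquad Z_i:=[Y_i^+,Y_i]\in\fa
\end{equation}
satisfy $\beta_i(Z_i)=2$. These three elements span a copy of $\mathfrak{sl}(2,\R)$.
Define a basis $\{\omega_j\}$ of $\fa^*$ by $\omega_j(Z_i)=2\delta_{ij}$.
Throughout this subsection, $\sigma$ is a finite-dimensional
unitary representation of $K$ on $V$.

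\subsubsection{Analytic continuation}

We consider functions $\Phi:S\to V^*$ such that, for some $\lambda\in\fa^*_\C$,
\begin{equation}
\Phi(nagk)=a^\lambda\,\Phi(g)\,\sigma(k),\qquad n\in N,\ a\in A,\ k\in K .
\label{eqn:Phi}
\end{equation}
They are real-analytic by the Iwasawa decomposition.
We shall show that the singularities of $\Phi(e^{tY_i}u)$ in the complex $t$-plane
lie on a single vertical line, which does not depend on $\Phi$.

\begin{lemma}\label{lem:cont}
For each $i$ there is a real-analytic submersion $b_i:X\to\R$ with the following properties.
Let $\Phi$ satisfy (\ref{eqn:Phi}), let $u$ vary in a compact subset of $S$, and let $\delta>0$.
\begin{enumerate}
\item[(a)] For real $t$, $\Phi(e^{tY_i}u)=O\bigl((1+|t|)^{|\lambda(Z_i)|}\bigr)$ uniformly in $u$.
\item[(b)] $\Phi(e^{tY_i}u)$ extends holomorphically in $t$ to each of the half-planes
$\re t>b_i(uK)$ and $\re t<b_i(uK)$.
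On $|\re t-b_i(uK)|\ge\delta$ the extension is continuous in $(t,u)$
and bounded by a polynomial in $|t|$, uniformly in $u$.
\end{enumerate}
\end{lemma}

\begin{proof}
We write $Y,Y^+,Z$ without the index $i$, and put $g_t=e^{tY}u$ and
$k_t=\exp((\arctan t)(Y-Y^+))\in K$.
The Iwasawa decomposition of $e^{tY}$, calculated with $2\times2$ matrices, gives
\begin{equation}
a(g_t)=\exp\Bigl(-\tfrac12\log(1+t^2)\,Z\Bigr)\,a(k_tu),\qquad k(g_t)=k(k_tu).
\label{eqn:Iwasawa}
\end{equation}
This proves (a).

By the Cartan--Helgason theorem \cite[Ch.~V, Theorem~4.1]{Helgason2},
each $\omega_j$ is the highest restricted weight
of a finite-dimensional representation of $S$ with a $K$-fixed vector.
So there are an $N$-fixed vector $v_j$ of weight $\omega_j$
and a $K$-invariant linear functional $\xi_j$ with $\xi_j(v_j)=1$. Then
\begin{equation}
a(g_t)^{-\omega_j}=\xi_j(u^{-1}e^{-tY}v_j).
\end{equation}
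By the representation theory of $\mathfrak{sl}(2)$,
this is a polynomial in $t$ of degree at most $\omega_j(Z)=2\delta_{ij}$.
For $j\ne i$ it is constant.
For $j=i$ it is positive on $\R$, and by (\ref{eqn:Iwasawa}) it grows like $t^2$.
Hence it is a positive multiple of
\begin{equation}
Q(t,u)=(t-b)^2+h^2,\qquad h>0,
\end{equation}
where $b$ and $h$ are real-analytic functions of $uK$. We put $b_i:=b$.
Since $b_i(e^{sY}x)=b_i(x)-s$, it is a submersion.

Next we derive a differential equation. There is a unique decomposition
\begin{equation}
Y=W_\fn+W_\fa+\Ad(g_t)W_\fk,\qquad W_\fn\in\fn,\ W_\fa\in\fa,\ W_\fk\in\fk .
\label{eqn:split}
\end{equation}
From (\ref{eqn:Phi}) we obtain
\begin{equation}
\frac{\di}{\di t}\Phi(g_t)=\Phi(g_t)\,L(t,u),\qquad L:=\lambda(W_\fa)+\sigma(W_\fk).
\label{eqn:ODE}
\end{equation}
Let $\kappa$ be the sum of the positive roots with multiplicities.
The map $\fk\to\fs/(\fn+\fa)$ induced by $\Ad(g_t)$ has determinant
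$a(g_t)^{-\kappa}$ in suitable fixed bases.
Expanding $\kappa$ in the $\omega_j$, we see that this determinant is
$c(u)\,Q(t,u)^{q}$, with $c$ positive and continuous and $q=\kappa(Z)/2$.
The entries of $\Ad(g_t)$ are polynomials in $t$,
so $q$ is an integer, and Cramer's rule applied to (\ref{eqn:split}) gives
\begin{equation}
L(t,u)=R(t,u)/Q(t,u)^q .
\end{equation}
Here $R$ is a polynomial in $t$ whose coefficients are continuous in $u$.

Differentiating $g_t=n(g_t)a(g_t)k(g_t)$ shows that
$W_\fa=\frac{\di}{\di t}\log a(g_t)$ and $W_\fk=k(g_t)^{-1}\frac{\di}{\di t}k(g_t)$.
By (\ref{eqn:Iwasawa}), both are $O(1/|t|)$ for large real $t$. Hence $\deg R<2q$.
Both zeros of $Q$ lie on the line $\re t=b$. Therefore
\begin{equation}
\|L(t,u)\|\le \frac{\rm const}{1+|t|}\qquad\mbox{for }|\re t-b|\ge\delta,
\end{equation}
uniformly in $u$.
The solution of the linear equation (\ref{eqn:ODE}) extends holomorphically
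to each half-plane and depends continuously on $u$.
Gronwall's inequality along the segment from $b\pm\delta$ to $t$
gives the polynomial bound.
\end{proof}

\subsubsection{Test set}

Fix a dense sequence $\{g_l\}$ in $S$ and a closed ball in $X$.
By Lemma~\ref{lem:cont}, the countably many closed sets
\begin{equation}
\{x\in X\mid b_i(g_lx)=c\},\qquad c\in\mathbb{Q},
\label{eqn:walls}
\end{equation}
have measure zero.
We remove from the ball open neighborhoods of these sets,
of total measure less than that of the ball.
What remains is a compact set $D_X$ of positive measure
which meets none of the sets (\ref{eqn:walls}).
It does not depend on $\sigma$.

\begin{lemma}\label{lem:sep}
Let $I$ be a set of indices containing at least one root of each simple factor of $S$.
Then the functions $b_i(g_lx)$, $i\in I$, $l\ge1$, separate the points of $X$.
\end{lemma}

\begin{proof}
Let $S'$ be the simple factor to which $\beta_i$ belongs, and let $K'=K\cap S'$.
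The set
\begin{equation}
S_i:=\{y\in S\mid b_i(gyK)=b_i(gK)\ \mbox{for all }g\in S\}
\end{equation}
is a closed subgroup. It contains $K$ and all simple factors other than $S'$.
It is proper because $b_i$ is not constant.
The group $K'$ is maximal among proper closed subgroups of $S'$,
since its isotropy representation is irreducible and it is its own normalizer.
Hence $S_i\cap S'=K'$.
If $b_i(g_luK)=b_i(g_lu'K)$ for all $l$, then $u^{-1}u'\in S_i$.
So $uK$ and $u'K$ have the same component in $S'/K'$.
This holds for every simple factor.
\end{proof}

\subsubsection{Principal series}

Let $\pi$ be an irreducible unitary representation of $S$ on $\Hp$,
nontrivial on every simple factor.
Its $K$-finite vectors form an irreducible admissible $(\fs,K)$-module $\Hp^0$.
By Casselman's subrepresentation theorem \cite{CM}, \cite[\S3.8]{Wallach},
there are $\lambda\in\fa_\C^*$ and an injective $(\fs,K)$-map
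\begin{equation}
j:\Hp^0\to I_\lambda:=\{F\in C^\infty(S)\mid F(nag)=a^\lambda F(g)\},
\end{equation}
where $S$ acts on $I_\lambda$ by right translation.
We denote the left action of $\fs$ on $C^\infty(S)$ by $\ell$.
Each $j(v)$ is determined by its restriction to $K$, which is a $K$-finite function.
So $j(v)$ is real-analytic and $\ell(\fm)$-finite.

Left and right translations commute.
Thus the kernel of $\ell(Y_i)^m j$ is a submodule, and it is either $0$ or $\Hp^0$.
We call the index $i$ {\it good} if this kernel is $0$ for every $m$.

\begin{lemma}\label{lem:good}
Every simple factor of $S$ has a good index.
\end{lemma}

\begin{proof}
Suppose that the factor $S'$ has none; primes refer to this factor.
Take $v\ne0$ in $\Hp^0$, and let ${\cal U}$ be the $\ell(\fs')$-module generated by $F=j(v)$.
The function $F$ is annihilated by $\fn'$, is an eigenvector of $\fa'$, and is $\fm'$-finite.
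By the Poincar\'e--Birkhoff--Witt theorem,
${\cal U}$ is a sum of finite-dimensional weight spaces of $\fa'$.
Its weights lie in $-\lambda|_{\fa'}-\sum_i\Z_{\ge0}\,\alpha_i$.

For each root $\beta_i$ of $S'$, both $Y_i^+$ and $Y_i$ act nilpotently on $F$.
They are ad-nilpotent, so they act locally nilpotently on ${\cal U}$.
Hence $e^{\ell(Y_i^+)}e^{-\ell(Y_i)}e^{\ell(Y_i^+)}$ is defined on ${\cal U}$,
and it reflects the weights in $\beta_i$.
The set of weights is therefore invariant under the Weyl group.
Applying the longest element, we find that it is bounded from below as well as from above.
So $\dim{\cal U}<\infty$.

Thus the left translates of $F$ by $S'$ span a finite-dimensional space.
In other words, $F$ depends on the $S'$-variable through matrix elements
of a finite-dimensional representation.
Since $S'$ commutes with the other factors,
the right translates by $S'$ also span a finite-dimensional space.
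So $v$ generates a finite-dimensional $\fs'$-module,
on which $\fs'$ acts by skew-hermitian operators.
A noncompact simple Lie algebra can do this only trivially.
Hence $v$ is fixed by the normal subgroup $S'$,
and by irreducibility $\pi$ is trivial on $S'$. This is a contradiction.
\end{proof}

\subsubsection{Cutting a state}

Let $T:V\to\Hp$ intertwine $\sigma$ and $\pi|_K$. Its range lies in $\Hp^0$.
For a compactly supported $\psi\in\Gs$ we put
\begin{equation}
v(\psi):=\int_X\pi(u)\,T\psi(u)\,\di\mu(uK)\in\Hp .
\end{equation}
The integrand depends only on $uK$.
We shall show that no cancellation can make this integral vanish on the test set.

\begin{lemma}\label{lem:key}
If $\psi\in\Gs$ is supported in $D_X$ and $v(\psi)=0$, then $T\psi=0$ almost everywhere.
\end{lemma}

\begin{proof}
Define $\Phi$ by $\Phi(g)w=j(Tw)(g)$ for $w\in V$. It satisfies (\ref{eqn:Phi}).
We use the Helgason--Fourier transform of $\psi$ in the form
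\begin{equation}
F_\psi(g):=\int_X\Phi(gu)\,\psi(u)\,\di\mu(uK).
\end{equation}
It is a real-analytic element of $I_\lambda$.
Let $e_\gamma$ be the projection onto the $K$-type $\gamma$.
For $v\in\Hp^0$ and $g\in S$,
\begin{equation}
j(e_\gamma\pi(u)v)(g)=\bigl(e_\gamma[\,j(v)(\,\cdot\,u)]\bigr)(g),
\end{equation}
because both sides are real-analytic in $u$ and have the same derivatives at the identity.
Integration gives
\begin{equation}
e_\gamma F_\psi=j(e_\gamma v(\psi))
\label{eqn:transfer}
\end{equation}
for every compactly supported $\psi$.
In particular, our hypothesis implies $F_\psi=0$.

Fix a good index $i$, an element $g_l$ and a rational number $c$. Put
\begin{equation}
D_1=\{x\in D_X\mid b_i(g_lx)<c\},\qquad D_2=\{x\in D_X\mid b_i(g_lx)>c\}.
\end{equation}
These compact sets partition $D_X$. Let $\psi_1=1_{D_1}\psi$ and $\psi_2=1_{D_2}\psi$.
There is $\delta>0$ such that, for all $g$ near $g_l$,
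we have $b_i(gx)\le c-2\delta$ on $D_1$ and $b_i(gx)\ge c+2\delta$ on $D_2$.
For such $g$ consider
\begin{equation}
f_1(t)=F_{\psi_1}(e^{tY_i}g),\qquad f_2(t)=F_{\psi_2}(e^{tY_i}g).
\end{equation}
By Lemma~\ref{lem:cont}(b), $f_1$ extends holomorphically to $\re t>c-\delta$
and $f_2$ to $\re t<c+\delta$, both with polynomial growth.
On the real axis $f_1=-f_2$.
So $f_1$ and $-f_2$ join to an entire function of polynomial growth.
By Liouville's theorem $f_1$ is a polynomial,
and by Lemma~\ref{lem:cont}(a) its degree is at most $|\lambda(Z_i)|$.

Take an integer $m>|\lambda(Z_i)|$.
Then $\ell(Y_i)^mF_{\psi_1}$ vanishes near $g_l$, and hence everywhere by analyticity.
By (\ref{eqn:transfer}), $\ell(Y_i)^mj(e_\gamma v(\psi_1))=0$ for every $\gamma$.
Since $i$ is good, we conclude that $v(\psi_1)=0$.

We have shown that the states supported in $D_X$ with $v(\psi)=0$
form a closed subspace invariant under multiplication by each $1_{D_1}$.
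These functions are continuous on $D_X$.
By Lemmas \ref{lem:sep} and \ref{lem:good} they separate its points.
The Stone--Weierstrass theorem gives $v(\chi\psi)=0$ for every continuous $\chi$.
Hence $\pi(u)T\psi(u)=0$ almost everywhere.
\end{proof}

The joining of two analytic continuations is a classical device of complex analysis.
For the holomorphic discrete series on the disc,
results like Lemma~\ref{lem:key} go back to the approximation theorem of Runge.

\subsection{Imprimitivity from localizability}\label{sect:product}

We now combine the two cases. We make the following assumption.
\begin{enumerate}
\item[($*$)] $M=\R^d\times X$ with $X=S/K$ as in section~\ref{sect:symm},
and there is a continuous homomorphism from $G_0=\R^d\times S$ to $G$
through which $G_0$ acts on $M$ in the standard way.
Either factor may be absent.
\end{enumerate}

\begin{theorem}\label{thm:rigid}
Assume ($*$). Let $\dim\sigma<\infty$, and let $\Gamma\subset\Gs$ be closed and invariant.
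Then there is a compact set $D$ with $\mu(D)>0$
such that every state of $\Gamma$ supported in $D$ belongs to $\Gsh$.
If $d=0$, the set $D=D_X$ works for all $\sigma$ and $\Gamma$.

Consequently, the realizations of finite rank are exactly the sums
$\Gamma_\tau\oplus\Gamma'$, where $0<\dim\tau<\infty$
and $\Gamma'$ is any covariant system of finite rank, possibly zero.
The irreducible ones are exactly the $\Gamma_\tau$ with $\tau$ irreducible.
\end{theorem}

\begin{proof}
The definition of $\Gsh$ does not involve the group.
So, for the first assertion, we may replace $G$ by $G_0$
and $\sigma$ by its pullback to $K$.
We write states as $\psi(y,u)$ with $y\in\R^d$ and $u\in S$. Put
\begin{equation}
\Gamma^X:=\{\psi\in\Gamma\mid \chi\psi\in\Gamma\
\mbox{for all bounded Borel functions $\chi$ on }X\}.
\end{equation}

First we show that a compactly supported $\psi\in\Gamma$
with support in $\R^d\times D_X$ belongs to $\Gamma^X$.
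Regard $\Gamma$ as a left-invariant subspace of $L^2(G_0;V)$.
For a linear map $T:V\to\Hp$ define
\begin{equation}
\hat\psi(p,\pi)\,T:=\int_{G_0}e^{ip\cdot y}\,\pi(u)\,T\psi(y,u)\,\di y\,\di u .
\label{eqn:Fourier}
\end{equation}
The group $G_0$ is unimodular and of type I.
By its Plancherel theorem \cite[\S7.5]{Folland}, $\psi\mapsto\hat\psi$ extends to a unitary map,
and operators commuting with left translations become multiplications from the right.
Apply this to the projection onto $\Gamma^\perp$.
We obtain closed subspaces ${\cal N}(p,\pi)\subset{\rm Hom}(V,\Hp)$ such that
a function belongs to $\Gamma$ if and only if
its transform vanishes on ${\cal N}(p,\pi)$ for almost every $(p,\pi)$.
Almost every $\pi$ is nontrivial on each simple factor,
because $L^2(S)$ has no nonzero vector fixed by a noncompact closed subgroup.

Fix such a $(p,\pi)$ and $T\in{\cal N}(p,\pi)$.
For elements of $\Gs$, the integral (\ref{eqn:Fourier}) does not change
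if $T$ is replaced by the intertwiner $\bar T=\int_K\pi(k)T\sigma(k)^{-1}\di k$.
The section $\psi_p(u)=\int e^{ip\cdot y}\psi(y,u)\,\di y$ is supported in $D_X$.
So Lemma~\ref{lem:key} gives $\bar T\psi_p=0$.
It follows that $\widehat{\chi\psi}(p,\pi)T=0$ for every bounded function $\chi$ on $X$.
Thus $\psi\in\Gamma^X$. For $d=0$ this proves the first assertion.

Next, $\Gamma^X$ is closed and invariant under $G_0$ and under functions on $X$.
Apply (A) to the group $S$, with the fiber $L^2(\R^d;V)$.
There is a closed subspace $\Theta\subset L^2(\R^d;V)$ such that
\begin{equation}
\Gamma^X=\{\psi\in\Gs\mid\psi(\,\cdot\,,u)\in\Theta\ \mbox{for almost every }u\}.
\end{equation}
It is translation invariant because $\Gamma^X$ is.
Take $\epsilon$ from Lemma~\ref{lem:euclid},
and a totally disconnected compact set $C\subset B_\epsilon$ of positive measure.
Put $D=C\times D_X$.

If $\psi\in\Gamma$ is supported in $D$, then $\psi\in\Gamma^X$ by the first step.
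By Lemma~\ref{lem:euclid}, $\chi'\psi\in\Gamma^X$ for every bounded function $\chi'$ on $\R^d$.
Hence $P(D')\psi\in\Gamma$ for every product set $D'$,
and by the monotone class theorem for every Borel set $D'$.
So $\psi\in\Gsh$.

Finally, embed a realization of finite rank by (B).
Localizability in $D$ gives $\Gsh=\Gamma_\tau\ne0$, so
$\Gamma=\Gamma_\tau\oplus(\Gamma\cap\Gamma_{\tau^\perp})$.
Conversely, any such sum is localizable because $\Gamma_\tau$ is.
The subspace $\Gamma_\tau$ is invariant under $\rho$ and $E$,
so the statement on irreducible realizations follows from (A).
\end{proof}

\subsection{Construction of new realizations}\label{sect:new}

We shall show that any nontrivial topology of $M$ destroys the above conclusion.

\begin{theorem}\label{thm:new}
Suppose that $G$ preserves a Riemannian metric on $M$ and that $M$ is not contractible.
Then there are infinitely many inequivalent irreducible realizations of rank one,
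and a continuum of rank two, which are not equivalent to induced realizations.
\end{theorem}

\begin{proof}
Let $\bar G$ be the closure of the image of $G$ in the isometry group.
Its isotropy group $\bar H$ is compact.
Choose a maximal compact subgroup $\bar K\supset\bar H$.
By the Cartan--Iwasawa--Malcev theorem \cite[Ch.~XV]{Hochschild},
$\bar K$ is connected and $B=\bar G/\bar K$ is diffeomorphic to a Euclidean space.
Since $M$ is not contractible, $\bar K\ne\bar H$.
So $F=\bar K/\bar H$ is a compact manifold of positive dimension.
A section of $\bar G\to B$ identifies $M$ with $B\times F$,
and $\mu$ with the product of the invariant measures.
An element of $\bar G$ maps each fiber to another one by an element of $\bar K$.

Let $\Lambda\subset L^2(F;\C^r)$ be a $\bar K$-invariant subspace
of finite dimension $n>0$. Then
\begin{equation}
\Gamma(\Lambda):=L^2(B)\otimes\Lambda^\perp\subset L^2(M;\C^r)
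\end{equation}
is a proper closed invariant subspace of the realization
induced from the trivial representation on $\C^r$.

We check localizability. Let $\mu(D)>0$, and let $D_z\subset F$ be the slice over $z\in B$.
If $D_z$ has positive measure, then there are $n+1$ disjoint members $U_0,\dots,U_n$
of a countable base of $F$, each meeting $D_z$ in positive measure.
There are only countably many choices.
So one choice works for all $z$ in a set $B_0$ of finite positive measure.
Fix a unit vector $w\in\C^r$. For $z\in B_0$, the condition
\begin{equation}
\psi(z,\,\cdot\,):=\sum_{l=0}^n c_l(z)\,1_{D_z\cap U_l}\,w\ \perp\ \Lambda
\end{equation}
consists of $n$ linear equations for $n+1$ unknowns, with measurable coefficients.
We take a measurable solution of unit length, and put $\psi=0$ for $z\notin B_0$.
Then $\psi$ is a nonzero state of $\Gamma(\Lambda)$ supported in $D$.

Since $w$ is arbitrary, (A) shows that the embedding is minimal.
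By section~\ref{sect:prep}, $\Gamma(\Lambda)$ has rank $r$ and is not induced.
Also, the equivalences $\Gamma(\Lambda)\to\Gamma(\Lambda')$
are given by the matrices $U\in U(r)$ with $U\Lambda=\Lambda'$.

By the Peter--Weyl theorem, $L^2(F)$ is an orthogonal sum of infinitely many
nonzero finite-dimensional invariant subspaces $\Lambda_1,\Lambda_2,\dots$.
The realizations $\Gamma(\Lambda_l)$ have rank one, are irreducible,
and are mutually inequivalent.
For rank two put $w_\phi=(\cos\phi,\sin\phi)$ and
\begin{equation}
\Lambda^\phi:=(\Lambda_1\otimes w_0)\oplus(\Lambda_2\otimes w_\phi),\qquad 0<\phi<\pi/2 .
\end{equation}
If $U\Lambda^\phi=\Lambda^{\phi'}$, then $Uw_0\in\C w_0$ and $Uw_\phi\in\C w_{\phi'}$.
Unitarity gives $\cos\phi=\cos\phi'$, so $\phi=\phi'$.
Then $U$ has two independent eigenvectors which are not orthogonal, so it is a scalar.
Thus the $\Gamma(\Lambda^\phi)$ are irreducible and mutually inequivalent.
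\end{proof}

\subsection{Classification}\label{sect:class}

We can now answer Tanimura's question.

\begin{theorem}\label{thm:main}
Let $G$ be connected and assume one of the following.
\begin{enumerate}
\item[(a)] The Lie algebra of $G$ has an adjoint-invariant inner product, as in \cite{Tanimura}.
\item[(b)] $M$ is a Riemannian symmetric space,
and $G$ is a finite covering of the identity component of its isometry group.
\end{enumerate}
Then every irreducible realization of finite rank is induced
if and only if $M$ is contractible.
In that case they correspond one-to-one, up to equivalence,
to the finite-dimensional irreducible unitary representations of $H$.
\end{theorem}

\begin{proof}
In both cases $M$ has an invariant Riemannian metric.
If $M$ is not contractible, Theorem~\ref{thm:new} applies.
If $M$ is contractible, it suffices by Theorem~\ref{thm:rigid} and (A) to verify ($*$).

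In case (a), $G$ is the product of a compact connected normal subgroup $G_c$
and the identity component of its center.
The map $M\to G/G_cH$ is a fiber bundle with compact connected fibers,
and its base is a connected abelian Lie group.
The base is simply connected, so it is $\R^d$.
Then the fiber is a contractible closed manifold, that is, a point.
The center maps onto $\R^d$,
and a suitable subspace of its Lie algebra gives the homomorphism $\R^d\to G$.

In case (b), $M$ is simply connected.
So it is the product of a Euclidean space, a space $X$ of noncompact type
and a space of compact type \cite[Ch.~V]{Helgason1}.
The last factor must be a point.
The translations of $\R^d$ lift to $G$,
and we take for $S$ the connected subgroup of $G$
lying over the identity component of the isometry group of $X$.
\end{proof}

\section{Examples}

\subsection{$S^n$}

Take $G=SO(n+1)$.
Section~\ref{sect:new} shows that any finite set of angular momentum multiplets
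can be deleted from $L^2(S^n)$ without violating the axioms.
Tanimura's Hamiltonian is the Casimir operator of $\rho$, so it acts on what remains.
The deleted multiplets are missing from its spectrum.
For instance, the functions of mean zero form an irreducible realization
in which the usual ground state is absent.

On $S^1$ we can delete infinitely many momenta.
Let $\Sigma$ be any set of prime numbers, and let
\begin{equation}
\Gamma=\{\psi\in L^2(S^1)\mid\hat\psi(p)=0\ \mbox{for }p\in\Sigma\}.
\end{equation}
Let $D$ occupy a fraction $\epsilon>0$ of the circle.
If $q$ is the product of sufficiently many of the first primes,
then $\Sigma$ meets fewer than $\epsilon q$ residue classes modulo $q$.
On average, $\epsilon q$ of the points $x+2\pi l/q$ lie in $D$.
So there are a set $J\subset\Z/q\Z$ with $|J|\ge\epsilon q$
and a set $D_0\subset[0,2\pi/q)$ of positive measure,
such that $D_0+2\pi l/q\subset D$ for all $l\in J$.
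There are more unknowns than distinct equations in
\begin{equation}
\sum_{l\in J}c_l\,e^{-2\pi ipl/q}=0\qquad(p\in\Sigma),
\end{equation}
so we have a nonzero solution.
Then $\sum_lc_l1_{D_0+2\pi l/q}$ is a state of $\Gamma$ localized in $D$.
Thus $S^1$ has a continuum of irreducible realizations already in rank one.
Similar arithmetic obstructions occur in the theory of Menshov spectra \cite{KO}.

\subsection{$\R^3$}

Take $G=\R^3\rtimes SU(2)$.
The divergence-free fields in $L^2(\R^3;\C^3)$ describe the photon.
Every nonempty open set supports such a field,
since we can take the curl of a bump function.
This is the localizability of \cite{JP,Amrein}.
The sharp part, however, is zero.
So localizability in open sets would not suffice in Theorem~\ref{thm:rigid}.

The theorem also shows that no other choice of $\nu$ of finite rank can do better.
A realization of finite rank contains the representation induced from some spin $s$,
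and therefore contains all the helicities $-s,-s+1,\dots,s$.
A representation with only the helicities $\pm1$ cannot do so.
Hence Wightman's exclusion of the photon remains valid, in finite rank,
when his projections are replaced by the mere existence of localized states.

\subsection{$\R$}

We show that finite rank is necessary. Take $G=M=\R$ and
\begin{equation}
\Gamma=\Bigl\{\psi\in L^2(\R;\ell^2)\ \Big|\ \sum_{l\ge1}2^{-l}\psi_l(x+1/l)=0\Bigr\}.
\end{equation}
Let $0<\mu(D)<\infty$.
For large $l\ne m$, the set $D_0=(D-1/l)\cap(D-1/m)$ has positive measure.
The state whose only nonzero components are
$\psi_l=2^l1_{D_0+1/l}$ and $\psi_m=-2^m1_{D_0+1/m}$
belongs to $\Gamma$ and is supported in $D$.
The same formula, with any $l\neq m$ and a short interval $D_0$,
shows that the embedding is minimal.

In momentum space, $\Gamma$ is defined by
$\hat\psi(p)\perp w(p):=(2^{-l}e^{-ip/l})_{l\ge1}$.
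A unitary operator on $\ell^2$ which preserves $\Gamma$ has every $w(p)$ as an eigenvector.
These vectors span a dense subspace.
No two of them are orthogonal, since $1/4>\sum_{l\ge2}4^{-l}$.
So the operator is a scalar.
Thus $\Gamma$ is an irreducible realization of infinite rank which is not induced.

\subsection{Hyperbolic plane}

Take $G=SL(2,\R)$.
By Theorem~\ref{thm:rigid}, the irreducible realizations of finite rank
are labeled by the characters of $SO(2)$, that is, by an integer magnetic charge.
In each of them, every nonzero state supported in $D_X$ is cyclic for $\rho$.
In contrast to the sphere, not even one Landau level can be deleted.

Now keep the manifold but take the affine group,
which acts simply transitively on the upper half-plane $\{b+ia\}$,
with $\di\mu=a^{-2}\di b\,\di a$.
For $\xi\in L^2(\R)$ with a primitive $\Xi$, the Haar wavelet transform is
\begin{equation}
a^{-1/2}\bigl(2\,\Xi(b+a/2)-\Xi(b)-\Xi(b+a)\bigr).
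\label{eqn:Haar}
\end{equation}
These functions form a nonzero invariant subspace of $L^2(M)$.
Let $\Gamma$ be its orthogonal complement.

For $s\in\{0,\frac12,1\}$, the function $b+sa$ is constant along the vector $h_s=(-s,1)$.
Put $h_I=\sum_{s\in I}h_s$ for $I\subset\{0,\frac12,1\}$.
Let $D$ be compact with $\mu(D)>0$.
For small $\epsilon$ there is a set $D_0$ of positive measure
whose eight translates $D_0+\epsilon h_I$ all lie in $D$.
We may assume that its diameter is less than $\epsilon$. Put
\begin{equation}
\psi=a^{5/2}\sum_I(-1)^{|I|}\,1_{D_0+\epsilon h_I}.
\end{equation}
This function is nonzero on $D_0$.
It is orthogonal to each term of (\ref{eqn:Haar}),
because the contributions of $I$ and $I\cup\{s\}$ cancel.
So $\Gamma$ is an irreducible realization of rank one which is not induced.
The hypothesis on the group in Theorem~\ref{thm:main} therefore cannot be omitted.
Linear relations among affine translates of an indicator function
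were used for a different purpose in \cite{LPR}.

\section{Discussions}

\subsection{Summary}

We have compared Tanimura's axioms with Mackey's.
On the product of a Euclidean space and a symmetric space of noncompact type,
they have the same irreducible solutions of finite rank.
On a non-contractible Riemannian homogeneous space,
Tanimura's axioms have uncountably many more.
The examples show that the first statement fails for infinite rank,
for localizability in open sets only,
and for a smaller transitive group.

\subsection{Interpretation}

In section~4.2.1 of \cite{Tanimura}, the density $\nu$
and a projection-valued measure are treated as interchangeable.
Theorem~\ref{thm:new} shows that this is not correct in general.
Theorem~\ref{thm:rigid} justifies it for irreducible systems of finite rank under ($*$).

The two cases differ for the following reason.
Deleting a subrepresentation imposes linear constraints on the wave function.
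If the manifold has compact fibers, we can impose finitely many constraints per fiber,
and any set of positive measure has room to satisfy them.
Under ($*$), the constraints depend analytically on a continuous parameter.
A wave function on the test set can satisfy them only if each of its pieces does.
The state can then be cut, and this is what the projections express.

Exact localization is essential here.
For example, the states of positive momentum on $\R$ have zero sharp part.
Yet they can be concentrated in any set $D$ of finite positive measure
with probability arbitrarily near one,
as we see by projecting $e^{ipx}1_D$ for large $p$.

\subsection{Possibilities of extension}

We have not listed all realizations on non-contractible spaces.
Even on $S^1$ in rank one, such a list would require us to decide
which systems of exponentials are incomplete on every set of positive measure.
We also do not know which contractible homogeneous spaces outside ($*$)
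satisfy the conclusion of Theorem~\ref{thm:rigid}.
The affine group does not, and the Heisenberg group is the next case to examine.

\end{document}
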